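\documentclass{amsart}
\usepackage{amssymb,enumitem,mathrsfs,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)},leftmargin=2pc}
\setlist[enumerate,2]{label={\upshape(\alph*)},leftmargin=2pc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\baire}{\mathcal{N}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\lew}{\le_{\mathsf W}}
\newcommand{\slew}{<_{\mathsf W}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\rkcb}[1]{\|#1\|_{\mathrm{CB}}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\cof}{cof}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

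\begin{document}

\title[Wadge hierarchies via local degrees]{The Wadge hierarchies on zero-dimensional Polish spaces via local degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carroy, Motto Ros and Scamperti described the Wadge hierarchy on every zero-dimensional Polish space. We give a short proof of their theorem by looking at the Wadge degree of a set near a point. A space realizes the $\xi$-th nonselfdual pair exactly when its $\xi$-th Cantor-Bendixson derivative is nonempty, and its selfdual degrees can be read off the same derivatives. The proof uses neither the difference hierarchy nor the relativization of pointclasses, and it takes no result of Wadge theory for granted.
\end{abstract}

\maketitle

\section{Introduction}

The base theory throughout is $\mathsf{ZF}+\mathsf{DC}(\RR)$. A \emph{space} is a nonempty zero-dimensional Polish space. Every set $A$ comes with an ambient space, and $\neg A$ is its complement there. For $A\subseteq X$ and $B\subseteq Y$, write $A\lew B$ if $A=f^{-1}(B)$ for some continuous $f\colon X\to Y$, called a \emph{reduction}. Identifying sets that reduce to each other gives the \emph{degrees} $[A]$. The degrees of subsets of $X$ form a partial order $\W_X$, the \emph{Wadge hierarchy} on $X$. A \emph{level} is a set of the form $\{[A],[\neg A]\}$. It is a single \emph{selfdual} degree if $A\lew\neg A$, and a \emph{nonselfdual pair} otherwise.

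The hierarchy $\W_X$ is \emph{semi-well-ordered} if it is well-founded and any $A,B\subseteq X$ satisfy $A\lew B$ or $\neg B\lew A$. Its levels are then well-ordered. We number them starting from $1$, so that their \emph{ranks} fill an interval $[1,\Theta_X)$, and call $\Theta_X$ the \emph{length} of $\W_X$. As usual, $\Theta$ is the supremum of the ordinals onto which $\RR$ can be mapped.

Under the Axiom of Determinacy $\AD$, the hierarchy on the Baire space $\baire=\omega^\omega$ was determined by Wadge, Martin, Monk, Steel, Van Wesep and Solovay \cite{Wadge,VW,Solovay}. Carroy, Medini and M\"uller \cite{CMM}, building on work of Louveau and Saint-Raymond \cite{LSR}, showed that the nonselfdual part of $\W_X$ is the same for all uncountable $X$. The full description is due to Carroy, Motto Ros and Scamperti. In it, $\rkcb X$ denotes the Cantor-Bendixson rank of $X$.

\begin{maintheorem}[{\cite[Main Theorem 1]{CMS}}]
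Let $X$ be a space. If $X$ is uncountable, assume $\AD$.
\begin{enumerate}
\item $\W_X$ is semi-well-ordered (Proposition~\ref{prop:swo}).
\item Of any two consecutive levels, exactly one is selfdual. The first level is the pair $\{[\emptyset],[X]\}$ and, unless $X$ is a singleton, the second is the degree formed by the nontrivial clopen sets (Proposition~\ref{prop:alt}).
\item The limit levels are as follows (Proposition~\ref{prop:limit}).
\begin{enumerate}
\item If the perfect kernel of $X$ is not compact, the level of limit rank $\lambda<\Theta_X$ is selfdual if and only if $\cof(\lambda)=\omega$.
\item If the perfect kernel is compact, there is $\alpha_X<\omega_1$ such that the level of limit rank $\lambda<\Theta_X$ is selfdual if and only if $\lambda<\alpha_X$. For compact $X$ one has $\alpha_X=0$.
\end{enumerate}
\item If $X$ is uncountable, then $\Theta_X=\Theta$. Otherwise $\Theta_X=2\cdot\rkcb X+\varepsilon_X$ with $\varepsilon_X\in\{-1,0,1\}$ (Proposition~\ref{prop:length}).
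\end{enumerate}
\end{maintheorem}

The proof in \cite{CMS}, the only earlier one we know of, handles uncountable spaces through the relativization of pointclasses from \cite{CMM}. For countable spaces, and for the countable part of any space, it uses the difference hierarchy. It bounds the difference rank of all subsets, constructs and embeds minimal countable compact spaces, and compares certain of their subsets with Wadge's complete sets for the difference classes. A decomposition into simple spaces and a new rank, the compact rank, then give the limit levels and the length.

We need none of these tools, because we never identify the degrees. We merely list the nonselfdual pairs in increasing order as $P_0,P_1,\dots$. Near each point $x$, a set has a \emph{local degree}, which belongs to some $P_\xi$, and a short induction shows that $x$ must then lie in the derivative $X^{(\xi)}$ (Lemma~\ref{lem:key}). Every selfdual degree is the least upper bound $\s_\xi$ of the pairs before some $P_\xi$. This leads to three criteria, valid for countable and uncountable spaces alike (Theorem~\ref{thm:real}):
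\begin{itemize}[leftmargin=2pc]
\item $P_\xi$ occurs in $X$ if and only if $X^{(\xi)}$ has a point;
\item $\s_{\xi+1}$ occurs in $X$ if and only if $X^{(\xi)}$ has at least two points;
\item for $\lambda$ of cofinality $\omega$, $\s_\lambda$ occurs in $X$ if and only if, for some clopen partition of $X$, each $X^{(\xi)}$ with $\xi<\lambda$ meets infinitely many pieces.
\end{itemize}
The Main Theorem, with the exact values of $\alpha_X$ and $\varepsilon_X$, follows by counting.

Several ingredients are borrowed. Everything in Section~\ref{sec:prelim} is known. Whereas \cite{CMS} quotes such results, we include their proofs so that the whole argument is visible. Lemma~\ref{lem:local} is a local form of the classical analysis of selfdual sets; see \cite{VW}, \cite[Section 5]{CMM} and \cite[Section 2.3]{KM}, and compare the locally centered functions of \cite{CP}. Gluing along clopen sets that converge to a point goes back to \cite{Wadge} and is the pointed gluing of \cite{Carroy}. From \cite{CMS} we take the construction of selfdual sets along a clopen partition. The third criterion is a variant of the condition used in \cite[Section 4.2]{CMS} at the level given by the compact rank. Our contribution is the direct comparison of local degrees with derivatives, and the uniform proof that results.

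\section{Preliminaries and known facts}\label{sec:prelim}

Sections~\ref{sec:prelim} and~\ref{sec:tools} can be read in either of two settings. In the first, $\AD$ holds and all sets are allowed. In the second, the \emph{Borel setting}, no determinacy is assumed and only Borel sets and their degrees are allowed. In both, the allowed sets have the Baire property and the games on $\omega$ with allowed payoff are determined (\cite[Theorem 33.3]{Jech}, \cite[Theorem 20.5]{Kechris}).\footnote{Borel determinacy is available in our base theory: it holds in $L[c]$, where $c$ is a Borel code for the payoff, and being a winning strategy is absolute.} Whenever we make infinitely many choices, the objects chosen are coded by reals, so $\mathsf{DC}(\RR)$ suffices. This applies in particular to sets reducible to one fixed set, which are coded by their reductions.

\subsection{Retractions, partitions and derivatives}

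Every space is homeomorphic to a closed subset of $\baire$, and retracts onto each of its nonempty closed subsets \cite[7.8 and 2.8]{Kechris}. If $r\colon X\to Y$ is a retraction and $A\subseteq Y$, then $A$ and $r^{-1}(A)$ reduce to each other via the inclusion and $r$. We may therefore regard all hierarchies as suborders of $\W=\W_\baire$, closed under complementation, with $\W_Y\subseteq\W_X$ whenever $Y$ is closed in $X$. This observation is credited in \cite{CMS} to Marcone and Selivanov.

For $A\subseteq X$ and nonempty clopen $U\subseteq X$, let $A\res U$ be the set $A\cap U$ with ambient space $U$. The pieces of a partition are always nonempty, so clopen partitions are countable.

\begin{fact}\label{fact:glue}
Every open cover of a space $X$ is refined by a clopen partition. If $A\subseteq X$ and $\mathcal U$ is a cover of $X$ by nonempty clopen sets, then $[A]$ is the least upper bound of $\{[A\res U]\mid U\in\mathcal U\}$ in $\W$.
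\end{fact}

\begin{proof}
Enumerate the members of a countable clopen basis that lie inside some member of the cover, subtract from each its predecessors, and discard the empty sets. For the second claim, $A\res U\lew A$ via the inclusion. If every $A\res U$ reduces to $B$, then so does the restriction of $A$ to each piece of a clopen partition refining $\mathcal U$. The union of these reductions reduces $A$ to $B$.
\end{proof}

Let $X^{(0)}=X$, let $X^{(\xi+1)}$ be the set of non-isolated points of $X^{(\xi)}$, and take intersections at limit stages. These closed sets decrease, and from a first stage $\rkcb X<\omega_1$ on they equal the \emph{perfect kernel} of $X$. The kernel is empty exactly when $X$ is countable. An uncountable space contains a copy of $2^\omega$, and hence of $\baire$. See \cite[Section 6]{Kechris}. An immediate induction gives $U^{(\xi)}=U\cap X^{(\xi)}$ for open $U\subseteq X$.

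\subsection{Wadge's Lemma}

The following extension of Wadge's Lemma is essentially due to Louveau and Saint-Raymond \cite{LSR}; see \cite[Lemma 4.3]{CMM}.

\begin{lemma}\label{lem:wadge}
Let $Y\subseteq X$ and $Z$ be spaces, $A\subseteq Y$ and $B\subseteq Z$. Then $\neg B\lew A$, or there is a continuous $f\colon X\to Z$ whose restriction to $Y$ reduces $A$ to $B$.
\end{lemma}

\begin{proof}
Take $X$ and $Z$ closed in $\baire$, so that $Y$ is $G_\delta$, and let $r\colon\baire\to Z$ be a retraction. Players I and II alternately play the digits of $x\in\baire$ and $z\in\baire$, respectively. Player II wins if $x\notin Y$, or if $x\in A\Leftrightarrow r(z)\in B$. A winning strategy for I is a continuous map $\baire\to Y$ whose restriction to $Z$ reduces $\neg B$ to $A$. A winning strategy for II, restricted to $X$ and followed by $r$, gives $f$.
\end{proof}

The case $Y=X$ is \emph{Wadge's Lemma}: $A\lew B$ or $\neg B\lew A$. It shows that incomparable degrees are dual to each other, and that $A\slew B$ implies $\neg A\lew B$. So, of two distinct levels, one lies entirely below the other.

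\begin{corollary}\label{cor:unc}
If $X$ is uncountable, then $\W_X$ contains every nonselfdual degree.
\end{corollary}

\begin{proof}
Let $Y\subseteq X$ be a copy of $\baire$, and let $A\subseteq Y$ have the given degree. Since $\neg A\not\lew A$, Lemma~\ref{lem:wadge} with $Z=Y$ and $B=A$ gives a continuous $f\colon X\to Y$ with $f^{-1}(A)\cap Y=A$. Then $A\lew f^{-1}(A)\lew A$.
\end{proof}

\subsection{Well-foundedness and length}

For $A,B\subseteq X$, write $B\prec A$ if there is $x\in X$ such that both $B$ and $\neg B$ reduce to $A\res U$ for every clopen $U\ni x$. The next proof is the Martin--Monk argument, in the form used to analyse selfdual sets in \cite[Theorem 16]{AM} and \cite[Section 5]{CMM}.

\begin{lemma}\label{lem:flip}
There is no sequence of sets $A_n\subseteq X$ with $A_{n+1}\prec A_n$ for all $n\in\omega$. In particular, $A\prec A$ never holds.
\end{lemma}

\begin{proof}
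Suppose that $x_n$ witnesses $A_{n+1}\prec A_n$, and fix a complete metric on $X$. We recursively choose a clopen $U_n\ni x_n$ and reductions $f_n^0,f_n^1\colon X\to U_n$ of $A_{n+1}$ and $\neg A_{n+1}$, respectively, to $A_n\res U_n$. At stage $n$, the finitely many maps
\[
h^c_{k,n}=f_k^{c(k)}\circ\dots\circ f_{n-1}^{c(n-1)}\qquad(c\in2^\omega,\ k\le n)
\]
are already defined, $h^c_{n,n}$ being the identity. We take $U_n$ so small that each of them sends it to a set of diameter at most $2^{-n}$.

For $m\ge n\ge k$ we have $h^c_{k,m}(x_m)\in h^c_{k,n}(U_n)$. Hence $y_k(c)=\lim_m h^c_{k,m}(x_m)$ exists uniformly in $c$. It is continuous in $c$, does not depend on $c(0),\dots,c(k-1)$, and satisfies $y_k(c)=f_k^{c(k)}(y_{k+1}(c))$. So the statements $y_0(c)\in A_0$ and $y_k(c)\in A_k$ are equivalent exactly when $\sum_{i<k}c(i)$ is even. It follows that changing one digit of $c$ changes whether $c$ belongs to $F=y_0^{-1}(A_0)$.

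By the Baire property, $F$ or $\neg F$ is comeager in $\{c\mid t\subseteq c\}$ for some finite sequence $t$. Changing the first digit after $t$ is a homeomorphism of this set which swaps $F$ and $\neg F$. So both are comeager there, a contradiction.
\end{proof}

\begin{proposition}[Wadge, Martin, Monk]\label{prop:swo}
$\W$, and hence every $\W_X$, is semi-well-ordered.
\end{proposition}

\begin{proof}
Only well-foundedness remains. If it fails, there are $A_n\subseteq\baire$ with $A_{n+1}\slew A_n$ for all $n$. By Fact~\ref{fact:glue}, for each $n$ there is $x$ such that $A_n\res U\not\lew A_{n+1}$, and so $\neg A_{n+1}\lew A_n\res U$, for every clopen $U\ni x$. Both $A_{n+2}$ and $\neg A_{n+2}$ reduce to $\neg A_{n+1}$. Thus $A_{n+2}\prec A_n$ for all $n$, contrary to Lemma~\ref{lem:flip}.
\end{proof}

\begin{proposition}[Solovay \cite{Solovay}]\label{prop:solovay}
Under $\AD$, $\Theta_\baire=\Theta$.
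\end{proposition}

\begin{proof}
We work in $\baire^2\cong\baire$, and let $(g_t)_{t\in\baire}$ list its continuous self-maps. The sets $g_t^{-1}(A)$ have all ranks up to that of $A$, so $\Theta_\baire\le\Theta$. Conversely, let $0<\alpha<\Theta$ and fix a surjection $\varphi\colon\baire\to2\cdot\alpha$. For $\beta<2\cdot\alpha$ define recursively
\[
A_\beta=\{(u,t)\mid\varphi(u)<\beta\text{ and }g_t(u,t)\notin A_{\varphi(u)}\}.
\]
If $\varphi(u)=\gamma<\beta$, the point $(u,t)$ shows that $g_t$ does not reduce $A_\beta$ to $A_\gamma$. So the $A_\beta$ have distinct degrees and nondecreasing ranks. As a level has at most two degrees, the ranks of the sets $A_{2\cdot\beta}$, $\beta<\alpha$, strictly increase. Hence $\Theta_\baire\ge\alpha$.
\end{proof}

In both settings, then, the length of $\W$ is an uncountable limit ordinal. In the Borel setting this holds because the Borel hierarchy on $\baire$ does not collapse \cite[Theorem 22.4]{Kechris}.

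\section{The toolbox}\label{sec:tools}

\subsection{Local degrees}

Let $A\subseteq X$ and $x\in X$. The degrees $[A\res U]$, for $U$ a clopen neighborhood of $x$, form a downward directed set. By well-foundedness it has a least element, which is attained for all sufficiently small $U$.

\begin{defin}
This least element is the \emph{local degree} $[A]_x$ of $A$ at $x$.
\end{defin}

Note that $[A]_x\in\W_X$, and that $[A\res U]_x=[A]_x$ for clopen $U\ni x$.

\begin{lemma}\label{lem:local}
Let $A\subseteq X$.
\begin{enumerate}
\item\label{loc1} Every local degree of $A$ is nonselfdual.
\item\label{loc2} $A$ has countably many local degrees, and $[A]$ is their least upper bound.
\item\label{loc3} If $A$ is nonselfdual, then $[A]=[A]_x$ for some $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{loc1} Take a clopen $U\ni x$ such that $B=A\res U$ has degree $[A]_x$. If $B$ were selfdual, $x$ would witness $B\prec B$.

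\ref{loc2} Each $[A]_x$ is attained on a neighborhood of $x$ from a fixed countable clopen basis. Apply Fact~\ref{fact:glue} to these neighborhoods.

\ref{loc3} As $A\not\lew\neg A$, part~\ref{loc2} gives $x$ with $[A]_x\not\le[\neg A]$. By Wadge's Lemma, $[A]\le[A]_x$.
\end{proof}

Let $(P_\xi)_{\xi<\theta}$ list the nonselfdual pairs of $\W$ in increasing order. The first is $P_0=\{[\emptyset],[\baire]\}$, as constant maps show. The \emph{index} $\iota_A(x)$ is the ordinal $\xi$ such that $[A]_x\in P_\xi$.

For $0<\xi\le\theta$, let $\s_\xi$ be the least upper bound in $\W$ of $P_{<\xi}=\bigcup_{\eta<\xi}P_\eta$, when there is one. Since $P_{<\xi}$ is closed under complementation, $\s_\xi$ is selfdual. So it lies strictly above $P_{<\xi}$ and, if $\xi<\theta$, strictly below $P_\xi$. There are no other selfdual degrees:

\begin{lemma}\label{lem:sd}
Let $A\subseteq X$ be selfdual and $\xi=\sup_{x\in X}(\iota_A(x)+1)$. Then $[A]=\s_\xi$. If $\xi=\eta+1$, both members of $P_\eta$ are local degrees of $A$. If $\xi$ is a limit, then $\cof(\xi)=\omega$.
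\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, a greatest local degree of $A$ would equal $[A]$ and be nonselfdual, so there is none. Hence if $\xi=\eta+1$, both members of $P_\eta$ occur. If $\xi$ is a limit, the countably many indices are cofinal in it. In either case the local degrees are cofinal in $P_{<\xi}$, so their least upper bound $[A]$ is $\s_\xi$.
\end{proof}

\begin{remark}\label{rmk:count}
For limit $\lambda\le\theta$, the levels $P_\xi$ with $\xi<\lambda$, together with any selection of the $\s_\xi$ with $\xi<\lambda$, have order type $\lambda$, because $2\cdot\lambda=\lambda$. Since $\W$ has no last level, $\theta$ is a limit ordinal and $\s_\theta$ does not exist. So $\theta$ is the length of $\W$. In particular $\theta\ge\omega_1$, and $\theta=\Theta$ in the $\AD$ setting.
\end{remark}

\subsection{Indices and derivatives}

The next lemma links the degrees to the topology of the space.

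\begin{lemma}\label{lem:key}
If $A\subseteq X$ and $\iota_A(x)\ge\xi$, then $x\in X^{(\xi)}$.
\end{lemma}

\begin{proof}
We use induction on $\xi$; only the successor step needs proof. Suppose that $\iota_A(x)>\xi$ but $x\notin X^{(\xi+1)}$. Take a clopen $U\ni x$ with $U\cap X^{(\xi)}\subseteq\{x\}$. By the induction hypothesis, $\iota_A(y)<\xi$ for all $y\in U\setminus\{x\}$.

Pick $B\subseteq\baire$ with $[B]\in P_\xi$ and, by Lemma~\ref{lem:local}\ref{loc3}, a point $z$ with $[B]_z=[B]$. Replacing $B$ by $\neg B$ if necessary, we may assume that $z\in B\Leftrightarrow x\in A$. Let $(U_n)_n$ and $(V_n)_n$ be decreasing clopen neighborhood bases at $x$ and $z$, with $U_0=U$. On each nonempty $R_n=U_n\setminus U_{n+1}$ all local degrees of $A$ are below $[B]$, so by Lemma~\ref{lem:local}\ref{loc2}
\[
A\res R_n\lew B\lew B\res V_n.
\]
Take the union of such reductions $R_n\to V_n$, and send $x$ to $z$. This map sends $U_n$ into $V_n$ for every $n$, so it is continuous at $x$ too. It reduces $A\res U$ to $B$, whence $\iota_A(x)\le\xi$, a contradiction.
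\end{proof}

\subsection{The degrees that occur in a space}

\begin{defin}
Let $\lambda$ be a limit ordinal or $0$. A space $X$ is \emph{$\lambda$-wide} if it has a clopen partition such that each $X^{(\xi)}$ with $\xi<\lambda$ meets infinitely many pieces. (So every space is $0$-wide.)
\end{defin}

\begin{theorem}\label{thm:real}
Let $X$ be a space and $\xi,\lambda<\theta$, with $\lambda$ limit.
\begin{enumerate}
\item\label{real1} $P_\xi\subseteq\W_X$ if and only if $X^{(\xi)}\neq\emptyset$.
\item\label{real2} $\s_{\xi+1}$ exists and belongs to $\W_X$ if and only if $X^{(\xi)}$ has at least two points.
\item\label{real3} $\s_\lambda$ exists and belongs to $\W_X$ if and only if $\cof(\lambda)=\omega$ and $X$ is $\lambda$-wide.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{real1} A set with degree in $P_\xi$ has a point of index $\xi$ by Lemma~\ref{lem:local}\ref{loc3}, and this point lies in $X^{(\xi)}$ by Lemma~\ref{lem:key}.

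For uncountable $X$ the converse is Corollary~\ref{cor:unc}. For countable spaces we use induction on $\xi$, the case $\xi=0$ being trivial. Let $\xi>0$ and $X^{(\xi)}\ne\emptyset$. As the kernel is empty, $\xi$ is countable and there is $x\in X^{(\xi)}\setminus X^{(\xi+1)}$. List $P_{<\xi}$ as $(\mathbf d_n)_{n\in\omega}$, repeating each degree infinitely often, and let $\mathbf d_n\in P_{\eta_n}$. Since $x$ is an accumulation point of each $X^{(\eta_n)}$, we can successively choose pairwise disjoint clopen sets $U_n\not\ni x$ such that $U_n$ meets $X^{(\eta_n)}$ and lies within distance $2^{-n}$ of $x$. By the induction hypothesis there is $A_n\subseteq U_n$ of degree $\mathbf d_n$. Let $A=\bigcup_nA_n$. Every neighborhood of $x$ contains almost all $U_n$, so $[A]_x$ is an upper bound of $P_{<\xi}$, and hence $\iota_A(x)\ge\xi$. By Lemma~\ref{lem:key}, $\iota_A(x)=\xi$. Thus $P_\xi$ consists of $[A]_x$ and its dual, which both belong to $\W_X$.

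\ref{real2} If $[A]=\s_{\xi+1}$, then $A$ has two points of index $\xi$ by Lemma~\ref{lem:sd}, and they lie in $X^{(\xi)}$. Conversely, split $X$ into two clopen pieces that meet $X^{(\xi)}$. By~\ref{real1} we can realize one member of $P_\xi$ in the first piece and the other member in the second. By Fact~\ref{fact:glue}, the union of the two sets has degree $\s_{\xi+1}$.

\ref{real3} Let $[A]=\s_\lambda$. By Lemma~\ref{lem:sd}, $\cof(\lambda)=\omega$ and the indices of $A$ form a cofinal subset of $\lambda$. Each $x$ has a clopen neighborhood $U$ with $[A\res U]=[A]_x$, and on it $\iota_A\le\iota_A(x)$. Refine this cover to a clopen partition, so that $\iota_A$ is bounded below $\lambda$ on each piece. As $\iota_A$ is unbounded in $\lambda$, for each $\xi<\lambda$ infinitely many pieces contain a point of index at least $\xi$. These pieces meet $X^{(\xi)}$.

Conversely, let $(\xi_n)_{n\in\omega}$ be cofinal in $\lambda$. From a partition witnessing that $X$ is $\lambda$-wide, pick distinct pieces $V_n$ meeting $X^{(\xi_n)}$. By~\ref{real1} choose $A_n\subseteq V_n$ with degree in $P_{\xi_n}$; all candidates reduce to one fixed set with degree in $P_\lambda$. By Fact~\ref{fact:glue}, $\bigcup_nA_n$ has degree $\s_\lambda$.
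\end{proof}

\section{Proof of the Main Theorem}

Part (1) is Proposition~\ref{prop:swo}. Fix a space $X$. If $X$ is uncountable, work in the $\AD$ setting and put $\rho=\theta=\Theta$. If $X$ is countable, work in the Borel setting, which allows all its subsets, and put $\rho=\rkcb X<\theta$.

By Theorem~\ref{thm:real}\ref{real1}, the nonselfdual pairs of $\W_X$ are exactly the $P_\xi$ with $\xi<\rho$. In particular, all indices of subsets of $X$ are below $\rho$. By Lemma~\ref{lem:sd}, every other level of $\W_X$ is some $\s_\xi$ with $\xi\le\rho$.

\subsection{The alternating property}

\begin{proposition}\label{prop:alt}
Of two consecutive levels of $\W_X$, exactly one is selfdual. The first level is $\{[\emptyset],[X]\}$. If $X$ has at least two points, the second consists of the nontrivial clopen sets.
\end{proposition}

\begin{proof}
If $\xi<\eta<\rho$, then $X^{(\xi)}$ has a non-isolated point, so it is infinite. Hence $\s_{\xi+1}\in\W_X$ lies between $P_\xi$ and $P_\eta$. If $\s_\xi,\s_\eta\in\W_X$ and $\xi<\eta$, then $\xi<\rho$, so $P_\xi\subseteq\W_X$ lies between them. Thus two levels of the same kind are never consecutive.

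The first level is $P_0$, and if $X$ has at least two points the second is $\s_1$. A set has degree $\s_1$ exactly when its local degrees are the two members of $P_0$, that is, when its characteristic function is locally constant but not constant.
\end{proof}

\subsection{Limit levels}

\begin{proposition}\label{prop:limit}
The level of limit rank $\lambda<\Theta_X$ is selfdual if and only if $\cof(\lambda)=\omega$ and $X$ is $\lambda$-wide. Part~{\upshape(3)} of the Main Theorem holds, with
\[
\alpha_X=\sup\{\lambda+1\mid\lambda\text{ is a limit ordinal and $X$ is $\lambda$-wide}\}
\]
in case~{\upshape(b)}.
\end{proposition}

\begin{proof}
We have $\lambda\le\rho$, since $\Theta_X\le1+2\cdot\rho+1<\rho+\omega$. By Remark~\ref{rmk:count}, the levels of $\W_X$ with subscript below $\lambda$ have order type $\lambda$. So the level of rank $\lambda$ is $\s_\lambda$ if this belongs to $\W_X$, and $P_\lambda$ otherwise. Theorem~\ref{thm:real}\ref{real3} gives the first claim.

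(a) If $X^{(\lambda)}$ is not compact, then $X$ is $\lambda$-wide. Indeed, take an open cover of $X$ no finite part of which covers $X^{(\lambda)}$, and refine it to a clopen partition. Infinitely many pieces meet $X^{(\lambda)}$, and hence every earlier derivative. If the kernel is not compact, this applies to all $\lambda$, because the kernel is closed in $X^{(\lambda)}$.

(b) If $X^{(\xi)}$ is compact, it meets only finitely many pieces of any clopen partition, so $X$ is not $\lambda$-wide for any $\lambda>\xi$. Thus $\alpha_X\le\rkcb X+1<\omega_1$ if the kernel is compact, and $\alpha_X=0$ if $X$ is compact. By definition, a $\lambda$-wide space is $\mu$-wide for all limit $\mu<\lambda$. So for limit $\lambda$, the space $X$ is $\lambda$-wide exactly when $\lambda<\alpha_X$, and then $\cof(\lambda)=\omega$.
\end{proof}

\subsection{Length of the hierarchy}

\begin{proposition}\label{prop:length}
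If $X$ is uncountable, then $\Theta_X=\Theta$. If $X$ is countable, write $\rho=\lambda+n$ with $\lambda$ limit or $0$ and $n\in\omega$. Then $\Theta_X=2\cdot\rho+\varepsilon_X$, where $\varepsilon_X=1$ if $n=0$ and $\varepsilon_X=\delta+\beta-1$ if $n>0$. Here $\delta,\beta\in\{0,1\}$, with $\delta=1$ if and only if $X$ is $\lambda$-wide, and $\beta=1$ if and only if $X^{(\rho-1)}$ has at least two points.
\end{proposition}

\begin{proof}
The uncountable case follows from Remark~\ref{rmk:count}, as $\W_X$ contains every $P_\xi$. Let $X$ be countable, and note that $2\cdot\rho=\lambda+2n$.

Suppose that $n=0$. The open sets $X\setminus X^{(\xi)}$, $\xi<\lambda$, cover $X$; refine them to a clopen partition. Any finite union of pieces misses $X^{(\eta)}\neq\emptyset$ for all large $\eta<\lambda$, so it contains no $X^{(\xi)}$ with $\xi<\lambda$. Thus $X$ is $\lambda$-wide. The last level is therefore $\s_\lambda$, of rank $\lambda$, and $\Theta_X=\lambda+1$.

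Suppose that $n>0$. By Remark~\ref{rmk:count} and Theorem~\ref{thm:real}\ref{real3}, $P_\lambda$ has rank $\lambda+\delta$. This is also true for $\lambda=0$, since ranks start from $1$. By alternation, the last nonselfdual pair $P_{\rho-1}$ has rank $\lambda+\delta+2(n-1)$. Only $\s_\rho$ can follow it, and by Theorem~\ref{thm:real}\ref{real2} it does exactly when $\beta=1$. Hence $\Theta_X=\lambda+\delta+2(n-1)+\beta+1$, as claimed.
\end{proof}

This completes the proof of the Main Theorem.

\section{An application}

Theorem~\ref{thm:real} also supplies what is needed for the second main result of \cite{CMS}. The reduction below is the one used there, and we recall it for completeness. Here $\W_Y$ is the hierarchy of all subsets of $Y$, and $F(\baire)$ is the Effros Borel space of closed subsets of $\baire$.

\begin{corollary}[{\cite[Main Theorem 2]{CMS}}]
Let $X$ be a space with more than one point. If $X$ is uncountable, assume $\AD$. Then $\{Y\in F(\baire)\mid\W_Y\cong\W_X\}$ is not Borel.
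\end{corollary}

\begin{proof}
Fix $\pi\colon\omega\setminus\{0\}\to\omega$ with all fibers infinite. For a nonempty tree $T$ on $\omega$, let $C_T$ be the closure in $\baire$ of
\[
\{t^\frown0^\infty\mid t\in(\omega\setminus\{0\})^{<\omega}\text{ and }\pi\circ t\in T\}.
\]
If $T$ is well-founded, $C_T$ is discrete. If $T$ has a branch $b$, then $C_T$ contains $\prod_i\pi^{-1}(b(i))$, a closed copy of $\baire$.

Let $Z=X$ if $\W_X\not\cong\W_\baire$, and let $Z$ be a two-point space otherwise. For ill-founded $T$ we have $\W_{Z\oplus C_T}=\W_\baire$. For well-founded $T$ we have $\W_{Z\oplus C_T}=\W_Z\not\cong\W_\baire$, because adding a discrete summand to a space with at least two points affects none of the conditions in Theorem~\ref{thm:real}. So the preimage of our set under the Borel map $T\mapsto Z\oplus C_T$ is the set of well-founded trees or its complement. Neither is Borel \cite[Theorem 27.1]{Kechris}.
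\end{proof}

\end{document}
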